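\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\ii{\mathbf i}
\newcommand\bt{\mathbf t}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Signs of the GOE minors and Pfaffian point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the joint distribution of the numbers of eigenvalues above a given level in all the corners of a GOE matrix. Equivalently, we compute the probability of every sign pattern of the leading principal minors of a shifted GOE matrix. These signs obey the fermionic Wick rule, and their pair correlations are single integrals of Hermite functions and their primitives. Consequently, the sizes at which a new eigenvalue appears above the level form a Pfaffian point process. In the bulk it converges to Gaudin's lattice log-gas with $\beta=1$.

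The results are deduced from a Wronskian formula for the joint law of the passage times of the eigenvalues of a real Wishart random walk. Its proof identifies a spherical transform with the partition function of a free fermion six vertex model.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The index of a random symmetric matrix, that is, the number of its positive eigenvalues, is one of the simplest spectral statistics. It has been studied in connection with disordered systems by Cavagna--Garrahan--Giardina \cite{CGG} and Majumdar--Nadal--Scardicchio--Vivo \cite{MNSV}, and in connection with random quadratic forms by Bhargava--Cremona--Fisher--Jones--Keating \cite{BCFJK}. For the Gaussian orthogonal ensemble (GOE) of one fixed size, its generating function is a Pfaffian, by the integration formula of de Bruijn \cite{dB}.

When all the upper left corners of a matrix are considered together, the complex and real cases become very different. In the complex Gaussian case, the eigenvalues of the corners form a determinantal point process, see Johansson--Nordenstam \cite{JN} and Okounkov--Reshetikhin \cite{OR}. There is also a determinantal formula for unitary averages of the signs of leading minors, see Kieburg \cite{Ki}.

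In the real case, the joint density of the eigenvalues of the corners contains factors $|\lambda-\mu|^{-1/2}$ that couple consecutive sizes (Neretin \cite{Ne}), and the usual determinantal and Pfaffian integration formulas do not apply. The global fluctuations of real corners were found by Borodin \cite{B} and Borodin--Gorin \cite{BG}. The local limit in the bulk was described as a Markov chain on point configurations by Najnudel--Vir\'ag \cite{NV}, and its universality was proved by Huang \cite{Hu}. These works do not provide the exact joint law of the indices of the corners. To our knowledge, finding this law has been an open problem, both at finite size and in the bulk limit, and no answer has been conjectured. The purpose of this paper is to solve it.

We now give precise statements. Let $X=(X_{ij})_{i,j\ge1}$ be an infinite real symmetric matrix whose entries on and above the diagonal are independent centered Gaussians, of variance $1$ on the diagonal and $1/2$ off it. Let $X_n$ be its $n\times n$ upper left corner. Fix $r\in\R$, let $\nu_n$ be the number of eigenvalues of $X_n$ that exceed $r$, and set
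$$
\sigma_n=(-1)^{\nu_n}=\sgn\det(r-X_n),\qquad \sigma_0=1,\qquad \varepsilon_n=\sigma_{n-1}\sigma_n .
$$
By interlacing, $\nu_n-\nu_{n-1}\in\{0,1\}$. Hence each of the sequences $(\nu_n)$, $(\sigma_n)$, $(\varepsilon_n)$ determines the other two. Let $H_n$ be the Hermite polynomials with leading coefficients $2^n$, and define
\begin{equation}\label{eq:s}
s_0(r)=1,\qquad
s_n(r)=1-\frac{2^{3/2-n}}{\Gamma(n/2)}\int_r^\infty H_{n-1}(y)e^{-y^2/2}\,dy,\quad n\ge1.
\end{equation}

\begin{theorem*}
For any $r\in\R$ and any $0\le n_1\le\dots\le n_{2p}$,
$$
\E\,\sigma_{n_1}\cdots\sigma_{n_{2p}}=\Pf\big[A_{n_in_j}(r)\big]_{1\le i<j\le 2p},
$$
where
\begin{equation}\label{eq:A}
A_{mn}(r)=1-\int_r^\infty\big(s_m(y)s_n'(y)-s_m'(y)s_n(y)\big)\,dy,\qquad m\le n.
\end{equation}
\end{theorem*}

This is Theorem \ref{th:GOE} below. Products of an odd number of signs are covered by taking $n_1=0$, so the theorem determines the law of the whole sequence $(\nu_n)$. It follows that each sign pattern has a Pfaffian probability and that $\{n:\nu_n>\nu_{n-1}\}$ is a Pfaffian point process (Corollary \ref{cor:pf}). When the size grows and $r$ stays in the bulk of the spectrum, this process converges to the $\beta=1$ lattice log-gas of Gaudin \cite{G} (Theorem \ref{th:bulk} and Proposition \ref{pr:gas}).

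We stress that the level $r$ is the same for all corners. We make no claim that the full two-dimensional process of eigenvalues of real corners is Pfaffian.

The source of the Pfaffians is a determinant. Consider a sum of independent rank one real Wishart matrices of size $k$, and record the times at which its $k$ eigenvalues pass a fixed level. Theorem \ref{th:W} says that the joint law of these times is a Wronskian. To prove it, we replace the level by a positive definite matrix and take the spherical transform in that matrix. After a deformation that makes the integral converge, the transform splits into beta integrals, which are the weights of a six vertex model at the free fermion point. The partition function is a determinant times a product of cotangents. These cotangents cancel the non-polynomial part of the Plancherel density, and what remains can be integrated. The GOE is reached as $k\to\infty$.

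Several ingredients have a history. Trigonometric matrices acting on the signatures of real symmetric matrices occur in the functional equations of Satake--Faraut \cite{SF}. The partition function that we need is a version of the formula of Tokuyama \cite{To}, in the inhomogeneous form of Bump--McNamara--Nakasuji \cite{BMN}. Signs of characteristic polynomials were used as spin variables for the real Ginibre ensemble by Tribe--Zaboronski \cite{TZ}. Clifford algebra methods for $\beta=1$ integrals can be found in van de Leur \cite{vdL}. Finally, our bulk limit uses the discrete Hermite kernel and the spectral projection method of Borodin--Olshanski \cite{BO1,BO2}.

\section{The cone of positive matrices}\label{sec:cone}

\subsection{Generalities}
Let $M$ be a real symmetric $k\times k$ matrix with nonzero leading principal minors. It has a unique decomposition $M=L\operatorname{diag}(d_1,\dots,d_k)L^T$ with $L$ lower unitriangular. The numbers $d_j=d_j(M)$ are the \emph{pivots} of $M$; they are the ratios of consecutive leading minors.

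Let $\Omega$ be the cone of positive definite $k\times k$ matrices, with the measure $d^*R=(\det R)^{-(k+1)/2}\prod_{i\le j}dR_{ij}$. For $z\in\C^k$ set
$$
p_z(R)=\prod_{j=1}^k d_j(R)^{z_j+(2j-k-1)/4},\qquad
\Phi_z(R)=\int_{O(k)}p_z(URU^T)\,dU,
$$
where $dU$ is the Haar probability measure. It is immediate that
$$
|\Phi_z|\le\Phi_{\operatorname{Re}z},\qquad
\Phi_{z+(c,\dots,c)}(R)=(\det R)^c\,\Phi_z(R),\qquad
\Phi_z(xI)=x^{z_1+\dots+z_k}.
$$
The gamma integral of the cone \cite[Chapter VII]{FK} reads
\begin{equation}\label{eq:gamma}
\int_\Omega e^{-\tr B}p_z(B)\,d^*B=\pi^{k(k-1)/4}\prod_{j=1}^k\Gamma\Big(z_j-\frac{k-1}4\Big),
\qquad \operatorname{Re}z_j>\frac{k-1}4 .
\end{equation}

\subsection{The spherical transform}
Call a function on $\Omega$ \emph{invariant} if it is unchanged by orthogonal conjugation. Its spherical transform is
$$
\widehat f(z)=\int_\Omega f\,\Phi_{-z}\,d^*R=\int_\Omega f\,p_{-z}\,d^*R .
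$$
We use the following classical inversion theorem, see \cite[Chapter XIV]{FK} or \cite[Chapter IV, \S7]{He}. There is a constant $c_k>0$ such that for every smooth compactly supported invariant $f$, the function $\widehat f(\ii\lambda)$ decreases rapidly on $\R^k$, and
\begin{equation}\label{eq:inv}
\begin{gathered}
f(R)=\int_{\R^k}\widehat f(\ii\lambda)\,\Phi_{\ii\lambda}(R)\,\mu(d\lambda),\\
\mu(d\lambda)=c_k\prod_{i<j}(\lambda_i-\lambda_j)\tanh\pi(\lambda_i-\lambda_j)\,d\lambda .
\end{gathered}
\end{equation}

\begin{lemma}\label{lm:inv}
Formula \eqref{eq:inv} holds at every point of $\Omega$ for every continuous invariant $f$ such that $\int|f|\Phi_0\,d^*R<\infty$ and $\widehat f(\ii\,\cdot)\in L^1(\mu)$.
\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:inv} is a continuous invariant function $f_1$. Let $\chi$ be smooth, compactly supported and invariant. Apply \eqref{eq:inv} to $\chi$, and use $|\Phi_{\ii\lambda}|\le\Phi_0$ to change the order of integration. Since $\mu$ is even,
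$$
\int f\chi\,d^*R=\int\widehat\chi(\ii\lambda)\widehat f(-\ii\lambda)\,\mu(d\lambda)=\int f_1\chi\,d^*R .
$$
As $\chi$ is arbitrary, $f=f_1$.
\end{proof}

\section{A free fermion six vertex model}\label{sec:6v}

Take a grid with rows $j=1,\dots,k$ and columns $n=1,\dots,N$. Each row is traversed from column $N$ to column $1$, and each column from row $1$ to row $k$. Every edge carries a sign. Fix complex numbers $h,\zeta_1,\dots,\zeta_k$, put
$$
\alpha_n(\zeta)=(n-1)h-\zeta,
$$
and attach the parameter $\alpha=\alpha_n(\zeta_j)$ to the vertex $(n,j)$. The allowed vertices and their weights are as follows:
\begin{center}
\begin{tabular}{lll}
incoming signs & what happens to them & weight\\ \hline
equal & both are kept & $\sin\pi\alpha$\\
different & both are kept & $\cos\pi\alpha$\\
different & both are reversed & $1$
\end{tabular}
\end{center}
The number of minus signs is conserved at each vertex.

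For $\bt=\{t_1<\dots<t_k\}\subset\{1,\dots,N\}$, let $\mathcal Z_\bt$ be the partition function with the following boundary conditions. All rows enter with $-$ and exit with $+$. All columns enter with $+$, and column $n$ exits with $-$ exactly when $n\in\bt$. For one row the partition function is
$$
\psi_t(\zeta)=\prod_{n<t}\sin\pi\alpha_n(\zeta)\prod_{t<n\le N}\cos\pi\alpha_n(\zeta).
$$
The general case is a formula of Tokuyama type \cite{To,BMN}. We prove it in our normalization.

\begin{proposition}\label{pr:6v}
If $\zeta_i-\zeta_j\notin\Z$ for $i\ne j$, then
$$
\mathcal Z_\bt=\prod_{i<j}\cot\pi(\zeta_i-\zeta_j)\cdot\det\big[\psi_{t_i}(\zeta_j)\big]_{i,j=1}^k .
$$
\end{proposition}

\begin{proof}
By continuity we may assume that none of the weights $\sin\pi\alpha$ vanishes. After $j$ rows, exactly $j$ columns carry a minus. Let $\Psi_j\in\Lambda^j\C^N$ be the vector whose coefficient at $e_{t_1}\wedge\dots\wedge e_{t_j}$ is the corresponding partition function of the first $j$ rows. Write $\psi(\zeta)=\sum_t\psi_t(\zeta)e_t$. We prove by induction that
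\begin{equation}\label{eq:Psi}
\Psi_j=\prod_{i<i'\le j}\cot\pi(\zeta_i-\zeta_{i'})\cdot\psi(\zeta_1)\wedge\dots\wedge\psi(\zeta_j).
\end{equation}

Let $a_n=\sin\pi\alpha_n(\zeta_j)$ and $b_n=\cos\pi\alpha_n(\zeta_j)$. While traversing row $j$, keep the current signs in $N+1$ slots. Just before vertex $(n,j)$, the sign of the row is in slot $n+1$, and the signs of the columns fill the other slots in their natural order. Encode the set of slots with a minus by a basis vector of $\Lambda\C^{N+1}$. The vertex then acts as $a_n\Lambda(G_n)$, where $G_n$ fixes all basis vectors other than $e_n,e_{n+1}$ and acts on these two by the matrix
$$
\frac1{a_n}\begin{pmatrix}1&b_n\\ b_n&1\end{pmatrix}.
$$
For zero or one incoming minus this is the table of weights. For two minuses it follows from $\det G_n=(1-b_n^2)/a_n^2=1$.

Let $U:\C^{N+1}\to\C^N$ be $G_1G_2\cdots G_N$ followed by the map $e_1\mapsto0$, $e_{n+1}\mapsto e_n$. Then
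\begin{equation}\label{eq:row}
\Psi_j=a_1\cdots a_N\,\Lambda(U)(\Psi_{j-1}\wedge e_{N+1}),\qquad
a_1\cdots a_N\,Ue_{N+1}=\psi(\zeta_j).
\end{equation}

Fix $i<j$. Let $a_n',b_n'$ be the weights of row $i$, and let $\delta=\pi(\zeta_i-\zeta_j)$. The addition formula for the sine gives
$$
\frac1{a_n}\begin{pmatrix}1&b_n\\ b_n&1\end{pmatrix}
\begin{pmatrix}1\\ a_n'/\sin\delta\end{pmatrix}
=\begin{pmatrix}b_n'/\sin\delta\\ \cot\delta\end{pmatrix}.
$$
Multiply this by $\psi_n(\zeta_i)$ and apply it for $n=N,\dots,1$ in turn, using $b_n'\psi_n(\zeta_i)=a_{n-1}'\psi_{n-1}(\zeta_i)$. The result is
$$
U\Big(\psi(\zeta_i)+\frac{a_N'\psi_N(\zeta_i)}{\sin\delta}\,e_{N+1}\Big)=\cot\delta\cdot\psi(\zeta_i).
$$
Thus $U\psi(\zeta_i)$ equals $\cot\delta\cdot\psi(\zeta_i)$ modulo $\psi(\zeta_j)$. Substituting into \eqref{eq:row} yields \eqref{eq:Psi}.
\end{proof}

\section{Passage times of the real Wishart walk}\label{sec:W}

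\subsection{The Wronskian formula}
Let $g_1,g_2,\dots$ be independent vectors in $\R^k$ with density $\pi^{-k/2}e^{-|g|^2}$, and let
$$
S_n=g_1g_1^T+\dots+g_ng_n^T .
$$
Fix $x>0$. The number of eigenvalues of $S_n$ above $x$ grows from $0$ to $k$ by unit steps. Let $T_1<\dots<T_k$ be the times of these steps.

For $k=1$, the variable $S_n$ has the gamma distribution of shape $n/2$. The power series of the incomplete gamma function gives $\Prob(T_1=t)=e^{-x}W_t(x)$, where
\begin{equation}\label{eq:Wt}
W_t(x)=\sum_{l\ge t-1}(-1)^{l-t+1}\frac{x^{l/2}}{\Gamma(l/2+1)},\qquad t\ge1 .
\end{equation}
We write $D=x\,\frac{d}{dx}$.

\begin{theorem}\label{th:W}
For $1\le t_1<\dots<t_k$,
$$
\Prob(T_1=t_1,\dots,T_k=t_k)=\frac{1}{Z_k(x)}\det\big[D^{j-1}W_{t_i}(x)\big]_{i,j=1}^k,
$$
where
$$
Z_k(x)=x^{k(k-1)/4}e^{kx}\prod_{i=1}^k\frac{\Gamma(i/2)}{\sqrt\pi}.
$$
\end{theorem}

The proof is given in the next two subsections.

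\subsection{A deformation and its transform}
Fix $\bt=\{t_1<\dots<t_k\}$ and $N\ge t_k$. For $R\in\Omega$ put $M_n=R-S_n$. Let $E_\bt(R)$ be the set of $(g_1,\dots,g_N)$ for which each $M_n$, $0\le n\le N$, is nonsingular and has exactly $\#\{i:t_i\le n\}$ negative eigenvalues. On this set $B:=-M_N$ is positive definite. Define
\begin{equation}\label{eq:F}
F_\bt(R,h)=\pi^{-kN/2}\int_{E_\bt(R)}e^{-\tr B}\prod_{n=1}^N|\det M_n|^{h-1/2}\,dg_1\cdots dg_N .
\end{equation}
This is an invariant function of $R$. Since $\tr B=\sum_n|g_n|^2-\tr R$,
\begin{equation}\label{eq:half}
F_\bt(xI,\tfrac12)=e^{kx}\Prob(T_1=t_1,\dots,T_k=t_k).
\end{equation}
We compute the transform for small $h$, and return to $h=1/2$ by analytic continuation.

Three beta integrals will be needed. All of them converge for $0<\operatorname{Re}\alpha<1/2$, and by the reflection formula
\begin{equation}\label{eq:beta}
\int_J|y|^{\alpha-1}|1-y|^{-1/2}dy=\mathsf c(\alpha)\cdot
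\begin{cases}
\sin\pi\alpha,&J=(1,\infty),\\
\cos\pi\alpha,&J=(0,1),\\
1,&J=(-\infty,0),
\end{cases}
\end{equation}
where $\mathsf c(\alpha)=\Gamma(\alpha)\Gamma(\frac12-\alpha)/\sqrt\pi$. In the notation of Section \ref{sec:6v}, set
$$
m_t(\zeta)=\pi^{-N/2}\,\Gamma(Nh-\zeta)\,\psi_t(\zeta)\prod_{n=1}^N\mathsf c(\alpha_n(\zeta)).
$$

\begin{proposition}\label{pr:hat}
Let $0\le h<1/(4N)$, let $\operatorname{Re}\zeta_j=-1/4$ for all $j$, and put $z_j=\zeta_j-(k-1)/4$. The spherical transform of $F_\bt(\cdot,h)$ converges absolutely at $z$. If the $\zeta_j$ are distinct, it equals
$$
\pi^{k(k-1)/4}\prod_{i<j}\cot\pi(\zeta_i-\zeta_j)\cdot\det\big[m_{t_i}(\zeta_j)\big]_{i,j=1}^k .
$$
\end{proposition}

\begin{proof}
The computation below is first made for real $z$, where the integrand is nonnegative. This proves absolute convergence and justifies the same computation for complex $z$.

\smallskip
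\emph{Step} 1. Replace the integration variables $(R,g_1,\dots,g_N)$ by $(B,g_N,\dots,g_1)$. This preserves Lebesgue measure. The matrices $M_n$ are recovered from
$$
M_N=-B,\qquad M_{n-1}=M_n+g_ng_n^T,\qquad R=M_0 .
$$
Their leading minors are nonzero almost everywhere. Write $d_{nj}=d_j(M_n)$, let $L_n$ be the unitriangular factor of $M_n$, and substitute $g_n=L_nw_n$. Since $\det L_n=1$ and $L_n$ depends only on $B,g_N,\dots,g_{n+1}$, this also preserves Lebesgue measure.

The matrix $M_{n-1}$ has the same leading minors as $\operatorname{diag}(d_{n1},\dots,d_{nk})+w_nw_n^T$. This gives the familiar rule for updating pivots (cf.\ \cite{GGMS}). Namely, with $q_{nj}=1+\sum_{i\le j}w_{ni}^2/d_{ni}$ we have
\begin{equation}\label{eq:update}
d_{n-1,j}=y_{nj}\,d_{nj},\qquad q_{nj}=y_{nj}\,q_{n,j-1},\qquad
y_{nj}=1+\frac{w_{nj}^2}{q_{n,j-1}\,d_{nj}} .
\end{equation}
We pass from $w_{nj}$ to $y_{nj}$, taking $n$ in decreasing order and, for each $n$, taking $j$ in increasing order. The image of $dw_{nj}$ is
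\begin{equation}\label{eq:push}
|q_{n,j-1}\,d_{nj}|^{1/2}\,|1-y_{nj}|^{-1/2}\,dy_{nj}.
\end{equation}
It is supported on $y_{nj}>1$ if $q_{n,j-1}d_{nj}>0$, and on $y_{nj}<1$ otherwise.

\smallskip
\emph{Step} 2. Put the signs of $d_{Nj},\dots,d_{0j}$ on row $j$ of the grid, and the signs of $q_{n0},\dots,q_{nk}$ on column $n$. By \eqref{eq:update}, the three ranges $y_{nj}>1$, $0<y_{nj}<1$, $y_{nj}<0$ correspond to the three lines of the table in Section \ref{sec:6v}.

The rows enter with $-$ because $B\in\Omega$, and the condition $R\in\Omega$ means that they exit with $+$. The columns enter with $q_{n0}=1$. Finally, $q_{nk}=\det M_{n-1}/\det M_n$ is negative exactly when the inertia changes at step $n$. So the domain of integration is the disjoint union, over the configurations counted by $\mathcal Z_\bt$, of products of $\{B\in\Omega\}$ with $kN$ intervals.

\smallskip
\emph{Step} 3. Combine \eqref{eq:F}, \eqref{eq:push}, and $p_{-z}(R)\,d^*R$. Apart from the factor $\pi^{-kN/2}e^{-\tr B}\prod_{n,j}|1-y_{nj}|^{-1/2}$, the integrand is
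$$
\prod_{n=1}^N\prod_{j=1}^k|d_{nj}|^{h}\,|q_{n,j-1}|^{1/2}\cdot\prod_{j=1}^k d_{0j}^{\,-z_j+(2j-k-1)/4-(k+1)/2}.
$$
Here $|d_{nj}|=d_j(B)\prod_{n'>n}|y_{n'j}|$ and $q_{nj}=\prod_{i\le j}y_{ni}$. Therefore the exponent of $|y_{nj}|$ is
$$
(n-1)h+\frac{k-j}2-z_j+\frac{2j-k-1}4-\frac{k+1}2=\alpha_n(\zeta_j)-1 .
$$
Our assumptions give $1/4\le\operatorname{Re}\alpha_n(\zeta_j)<1/2$, so \eqref{eq:beta} applies at each vertex. The remaining integral over $B$ is, by \eqref{eq:gamma},
$$
\int_\Omega e^{-\tr B}(\det B)^{Nh}p_{-z}(B)\,d^*B=\pi^{k(k-1)/4}\prod_{j=1}^k\Gamma(Nh-\zeta_j).
$$
The transform is the product of this expression and $\pi^{-kN/2}\mathcal Z_\bt\prod_{n,j}\mathsf c(\alpha_n(\zeta_j))$. It remains to apply Proposition \ref{pr:6v}.
\end{proof}

\begin{lemma}\label{lm:hol}
For $\operatorname{Re}h>0$, the integral \eqref{eq:F} converges absolutely for every $R\in\Omega$. It is smooth in $R$, and it is holomorphic in $h$ together with all its derivatives in $R$.
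\end{lemma}

\begin{proof}
The substitution $g_n\mapsto R^{1/2}g_n$ gives
$$
F_\bt(R,h)=\pi^{-kN/2}(\det R)^{Nh}\int_{E_\bt(I)}e^{-\tr RB'}\prod_{n=1}^N|\det(I-S_n)|^{h-1/2}\,dg,
$$
with $B'=S_N-I\in\Omega$. On the domain of integration $-B'\le I-S_n\le I$, whence $|\det(I-S_n)|\le(1+\tr B')^k$.

By Proposition \ref{pr:hat}, $F_\bt(R_0,0)<\infty$ for almost every $R_0$. Given $R$, choose such an $R_0$ with $R-R_0\in\Omega$. Near $R$, and locally uniformly in $h$, the integrand and each of its derivatives in $R$ are bounded by the integrand at $(R_0,0)$ times $C(1+\tr B')^Ce^{-c\tr B'}$, for some $c,C>0$. The last factor is bounded, and all the claims follow by dominated convergence.
\end{proof}

\subsection{Inversion}

\begin{proof}[Proof of Theorem \ref{th:W}]
Let $0<h<1/(4N)$ and $\zeta_j=-\frac14+\ii\lambda_j$, so that $z_j=\ii\lambda_j-k/4$. The main point is the identity
$$
\cot\pi(\zeta_i-\zeta_j)\cdot(\lambda_i-\lambda_j)\tanh\pi(\lambda_i-\lambda_j)=\zeta_j-\zeta_i .
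$$
The function $m_t(\zeta)$ is a constant times $\Gamma(Nh-\zeta)$ times a product of integrals \eqref{eq:beta}, which are bounded on vertical lines. Hence it decays exponentially on $\operatorname{Re}\zeta=-1/4$. By Proposition \ref{pr:hat} and Lemma \ref{lm:hol}, the function $(\det R)^{k/4}F_\bt(R,h)$ therefore satisfies the assumptions of Lemma \ref{lm:inv}. At $R=xI$ we get
$$
F_\bt(xI,h)=c_k\Big(\frac\pi x\Big)^{k(k-1)/4}\int_{\R^k}\prod_{i<j}(\zeta_j-\zeta_i)\,\det\big[m_{t_i}(\zeta_j)x^{\zeta_j}\big]\,d\lambda .
$$

Let $F_t(x,h)$ denote the function \eqref{eq:F} for $k=1$, with the same $N$. For it the last formula is Mellin inversion, and differentiating gives
$$
D^{j-1}F_t(x,h)=\frac1{2\pi}\int_\R\zeta^{j-1}m_t(\zeta)x^\zeta\,d\lambda .
$$
Write $\prod_{i<j}(\zeta_j-\zeta_i)$ as a Vandermonde determinant and apply Andr\'eief's identity. We obtain
\begin{equation}\label{eq:wr}
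F_\bt(xI,h)=C_k\,x^{-k(k-1)/4}\det\big[D^{j-1}F_{t_i}(x,h)\big]_{i,j=1}^k,
\end{equation}
where $C_k$ depends only on $k$. By Lemma \ref{lm:hol}, both sides are holomorphic in the half-plane $\operatorname{Re}h>0$. Thus \eqref{eq:wr} holds at $h=1/2$, where $F_t(x,\frac12)=W_t(x)$. In view of \eqref{eq:half}, this is the theorem up to the value of $C_k$.

To find the constant, take $t_i=i$ and let $x\to0$. The probability tends to $1$, since $S_n$ has rank $n$ for $n\le k$. By \eqref{eq:Wt}, the determinant is asymptotic to
$$
x^{k(k-1)/4}\prod_{i=1}^k\frac{(i-1)!}{2^{i-1}\Gamma(\frac{i+1}2)}
=x^{k(k-1)/4}\prod_{i=1}^k\frac{\Gamma(i/2)}{\sqrt\pi}.
$$
This gives the stated $Z_k(x)$.
\end{proof}

If each passage time is located only within two steps, the answer becomes a product.

\begin{corollary}
For integers $0\le l_1<\dots<l_k$,
$$
\Prob\big(l_i<T_i\le l_i+2\ \text{for all } i\big)
=\frac1{Z_k(x)}\prod_{i<j}\frac{l_j-l_i}2\ \prod_{i=1}^k\frac{x^{l_i/2}}{\Gamma(l_i/2+1)}.
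$$
\end{corollary}

\begin{proof}
Sum the formula of Theorem \ref{th:W} over $t_i\in\{l_i+1,l_i+2\}$. These sequences are weakly increasing, and those with a repetition give zero. Now use multilinearity and $W_{l+1}+W_{l+2}=x^{l/2}/\Gamma(l/2+1)$.
\end{proof}

\section{Determinantal weights and the Wick rule}\label{sec:wick}

\subsection{An algebraic lemma}\label{sec:alg}
For $\bt\subset\{1,\dots,L\}$, let $e_\bt$ be the corresponding basis vector of $\Lambda\C^L$, and let $\sigma_n(\bt)=(-1)^{\#\{t\in\bt:\,t\le n\}}$. Let $\ell$ be the linear functional with $\ell(e_\bt)=1$ for all $\bt$.

Denote by $V$ the $2L$-dimensional space spanned by the exterior multiplications and the contractions on $\Lambda\C^L$. The anticommutator $\{\cdot,\cdot\}$ is a nondegenerate scalar-valued bilinear form on $V$. For $0\le n<L$, let $\gamma_n$ and $\gamma_n'$ be, respectively, the sum and the difference of multiplication by $e_{n+1}$ and contraction with $e_{n+1}$. These operators form a basis of $V$, and
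$$
\gamma_ne_\bt=\sigma_n(\bt)\,e_{\bt\triangle\{n+1\}},\qquad
\gamma_n'e_\bt=\sigma_{n+1}(\bt)\,e_{\bt\triangle\{n+1\}} .
$$
Adding or removing $n+1$ does not change $\sigma_m$ for $m\le n$. Consequently,
\begin{equation}\label{eq:spins}
\ell(\gamma_{n_1}\cdots\gamma_{n_p}e_\bt)=\sigma_{n_1}(\bt)\cdots\sigma_{n_p}(\bt),\qquad n_1\le\dots\le n_p<L .
\end{equation}
Fix $k$ and put $\gamma_L=(-1)^{k+1}\gamma_0$. For every $\eta$ whose components have degree congruent to $k+1$ modulo $2$, we then have
\begin{equation}\label{eq:left}
\ell(\gamma_n'\eta)=\ell(\gamma_{n+1}\eta),\qquad 0\le n<L .
\end{equation}

The next statement is a form of Wick's theorem.

\begin{lemma}\label{lm:wick}
Let $\omega=f_1\wedge\dots\wedge f_k$ with $\ell(\omega)\ne0$, and write $\langle O\rangle=\ell(O\omega)/\ell(\omega)$. Then for all $v_1,\dots,v_{2p}\in V$,
$$
\langle v_1\cdots v_{2p}\rangle=\Pf\big[\langle v_iv_j\rangle\big]_{1\le i<j\le2p}.
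$$
\end{lemma}

\begin{proof}
Let $V_-$ be the span of the $L$ independent operators $\gamma_n'-\gamma_{n+1}$. Let $V_+$ be spanned by the multiplications by $f_1,\dots,f_k$ and the contractions with the covectors that vanish on them. Then $\dim V_+=L$ and $V_+\omega=0$.

If $u\in V_-\cap V_+$ and $v\in V$, then $\{u,v\}=\langle uv\rangle+\langle vu\rangle=0$ by \eqref{eq:left}, so $u=0$. Hence $V=V_-\oplus V_+$.

By \eqref{eq:left}, we may replace $v_1$ by its component $v_1^+\in V_+$. Moving $v_1^+$ to the right gives
$$
\langle v_1\cdots v_{2p}\rangle=\sum_{j=2}^{2p}(-1)^j\{v_1^+,v_j\}\,\langle v_2\cdots\widehat{v_j}\cdots v_{2p}\rangle .
$$
For $p=1$ this says that $\{v_1^+,v_j\}=\langle v_1v_j\rangle$. The identity is therefore the expansion of the Pfaffian along its first row.
\end{proof}

\subsection{Signs in the Wishart walk}
For the walk in dimension $k$, put $\sigma_n^{(k)}=\sgn\det(x-S_n)=\sigma_n(\{T_1,\dots,T_k\})$, and
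$$
s_n^{(k)}(x)=\E\,\sigma_n^{(k)},\qquad A_{mn}^{(k)}(x)=\E\,\sigma_m^{(k)}\sigma_n^{(k)} .
$$

\begin{proposition}\label{pr:wishart}
Let $k\ge2$ and $x>0$.

{\rm(i)} For $0\le n_1\le\dots\le n_{2p}$,
$$
\E\,\sigma^{(k)}_{n_1}\cdots\sigma^{(k)}_{n_{2p}}=\Pf\big[A^{(k)}_{n_in_j}(x)\big]_{i<j}.
$$

{\rm(ii)} For $0\le m\le n$,
$$
A_{mn}^{(k)}(x)=1-\int_x^\infty\Big(s_m^{(k+1)}\,ds_n^{(k)}-s_n^{(k+1)}\,ds_m^{(k)}\Big).
$$
\end{proposition}

\begin{proof}
Set $f_j=\sum_{t\le L}D^{j-1}W_t(x)\,e_t$ and $\omega_j=f_1\wedge\dots\wedge f_j$. By \eqref{eq:Wt}, each series $\sum_t|D^jW_t(x)|$ converges locally uniformly in $x>0$. So the sums below converge as $L\to\infty$, together with their derivatives. By Theorem \ref{th:W} and \eqref{eq:spins},
\begin{equation}\label{eq:lim}
\ell(\gamma_{n_1}\cdots\gamma_{n_p}\omega_j)\longrightarrow Z_j(x)\,\E\,\sigma_{n_1}^{(j)}\cdots\sigma_{n_p}^{(j)} .
\end{equation}
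In particular, $\ell(\omega_k)\ne0$ for large $L$. Lemma \ref{lm:wick} with $\omega=\omega_k$ now gives (i).

For (ii), let $u$ be multiplication by $f_{k+1}$. Let $v$ be contraction with a covector that equals $1$ on $f_k$ and vanishes on $f_1,\dots,f_{k-1}$. Since $Df_j=f_{j+1}$,
$$
u\omega_k=(-1)^k\omega_{k+1},\qquad v\omega_k=(-1)^{k-1}\omega_{k-1},\qquad
uv\omega_k=\omega_{k-1}\wedge f_{k+1}=D\omega_k .
$$
Using Lemma \ref{lm:wick} for four operators, we find
\begin{align*}
D\langle\gamma_m\gamma_n\rangle
&=\langle\gamma_m\gamma_nuv\rangle-\langle\gamma_m\gamma_n\rangle\langle uv\rangle\\
&=\langle\gamma_mv\rangle\langle\gamma_nu\rangle-\langle\gamma_mu\rangle\langle\gamma_nv\rangle .
\end{align*}
Let $L\to\infty$ and abbreviate $Q=Z_{k+1}Z_{k-1}/Z_k^2$. By \eqref{eq:lim},
\begin{equation}\label{eq:bil}
DA_{mn}^{(k)}=Q\big(s_m^{(k+1)}s_n^{(k-1)}-s_m^{(k-1)}s_n^{(k+1)}\big).
\end{equation}
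The case $m=0$ reads $Ds_n^{(k)}=Q(s_n^{(k-1)}-s_n^{(k+1)})$. We use it to eliminate $s_m^{(k-1)}$ and $s_n^{(k-1)}$ from \eqref{eq:bil}, and arrive at
$$
DA_{mn}^{(k)}=s_m^{(k+1)}Ds_n^{(k)}-s_n^{(k+1)}Ds_m^{(k)} .
$$
Since $A_{mn}^{(k)}(x)\to1$ as $x\to\infty$, integration proves (ii).
\end{proof}

\section{From the Wishart walk to the GOE}\label{sec:GOE}

\subsection{One corner}
We return to the notation of the Introduction.

\begin{lemma}\label{lm:one}
We have $\E\,\sigma_n=s_n(r)$, with $s_n$ given by \eqref{eq:s}.
\end{lemma}

\begin{proof}
Let $\xi_1>\dots>\xi_n$ be the eigenvalues of $X_n$. Then
\begin{equation}\label{eq:alt}
\E\,\sigma_n=1+2\sum_{i=1}^n(-1)^i\Prob(\xi_i>r).
\end{equation}
The unordered eigenvalues have density $I_n^{-1}\prod_{i<j}|\xi_i-\xi_j|\prod_ie^{-\xi_i^2/2}$, where $I_n=2^{3n/2}\prod_{j=1}^n\Gamma(1+j/2)$, see \cite[Chapter 3]{Me}.

Differentiate \eqref{eq:alt} in $r$. When $\xi_i=r$, the product $\prod_{j\ne i}(r-\xi_j)$ has sign $(-1)^{i-1}$. The alternating signs thus remove the absolute values from these factors, and
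$$
\frac d{dr}\E\,\sigma_n=\frac{2nI_{n-1}}{I_n}\,e^{-r^2/2}\,\E\det(r-X_{n-1})
=\frac{\sqrt2}{\Gamma(n/2)}\,e^{-r^2/2}\,\E\det(r-X_{n-1}).
$$
Expansion along the last row and column shows that $P_n=\E\det(r-X_n)$ satisfies $P_n=rP_{n-1}-\frac{n-1}2P_{n-2}$. Hence $P_n=2^{-n}H_n(r)$. As $\E\,\sigma_n\to1$ for $r\to+\infty$, the claim follows.
\end{proof}

\subsection{Several corners}

\begin{theorem}\label{th:GOE}
Let $r\in\R$ and $0\le n_1\le\dots\le n_{2p}$. With $A_{mn}$ defined by \eqref{eq:A},
$$
\E\,\sigma_{n_1}\cdots\sigma_{n_{2p}}=\Pf\big[A_{n_in_j}(r)\big]_{1\le i<j\le2p}.
$$
\end{theorem}

\begin{proof}
The nonzero eigenvalues of $S_n$ are those of the Gram matrix $Y_n=[g_i^Tg_j]_{i,j=1}^n$. Thus $\sigma_n^{(k)}=\sgn\det(x-Y_n)$ for $x>0$. The matrices $Y_n$ are nested corners of one matrix. For fixed $n$, the central limit theorem gives
$$
\frac{Y_n-k/2}{\sqrt{k/2}}\longrightarrow X_n\quad\text{in distribution as } k\to\infty .
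$$
Put $x_k(r)=k/2+r\sqrt{k/2}$. Almost surely, no leading minor of $r-X$ vanishes. Therefore all joint moments of the $\sigma_n^{(k)}$ at the level $x_k(r)$ converge to those of the $\sigma_n$. Proposition \ref{pr:wishart}(i) then gives the Pfaffian formula with entries $\E\,\sigma_{n_i}\sigma_{n_j}$.

It remains to pass to the limit in Proposition \ref{pr:wishart}(ii). Formula \eqref{eq:alt} holds for $Y_n$ as well. It shows that $s_n^{(k)}$ and $s_n$ have total variation at most $2n$. Convergence of distribution functions to a continuous limit is uniform. So \eqref{eq:alt} and Lemma \ref{lm:one} also show that both $s_n^{(k)}(x_k(y))$ and $s_n^{(k+1)}(x_k(y))$ tend to $s_n(y)$, uniformly in $y\ge r$. It follows that
$$
\int_{x_k(r)}^\infty s_m^{(k+1)}\,ds_n^{(k)}\longrightarrow\int_r^\infty s_m\,ds_n .
$$
Indeed, the bound on the variation allows us to replace the integrand by $s_m$. Integration by parts then allows us to replace the integrator by $s_n$. The same is true with $m$ and $n$ exchanged, and so $\E\,\sigma_m\sigma_n=A_{mn}(r)$.
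\end{proof}

\begin{corollary}\label{cor:pf}
Let $1\le n_1<\dots<n_p$. Let $\mathbf A$ be the skew-symmetric $2p\times2p$ matrix of Theorem \ref{th:GOE} for the sequence $n_1-1,n_1,\dots,n_p-1,n_p$, and let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For any signs $\eta_1,\dots,\eta_p$,
$$
\Prob(\varepsilon_{n_1}=\eta_1,\dots,\varepsilon_{n_p}=\eta_p)
=\frac{\eta_1\cdots\eta_p}{2^p}\,\Pf\big(\mathbf A+(\eta_1J\oplus\dots\oplus\eta_pJ)\big).
$$
In particular, $\{n:\nu_n>\nu_{n-1}\}$ is a Pfaffian point process on $\Z_{\ge1}$.
\end{corollary}

\begin{proof}
The indicator of the event is $2^{-p}\prod_i\eta_i(\eta_i+\sigma_{n_i-1}\sigma_{n_i})$. Expand the product and apply Theorem \ref{th:GOE} to each term. The result is the expansion of the displayed Pfaffian in the variables $\eta_i$.

When all $\eta_i=-1$, the probability is the Pfaffian of $\frac12(J\oplus\dots\oplus J-\mathbf A)$. The $(i,j)$ block of this matrix depends only on $n_i$ and $n_j$, as the definition of a Pfaffian process requires.
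\end{proof}

\subsection{A recurrence}
Let $\varphi_n(y)=(\sqrt\pi\,2^nn!)^{-1/2}H_n(y)e^{-y^2/2}$ be the Hermite functions, and put
$$
K_r(m,n)=\int_r^\infty\varphi_m(y)\varphi_n(y)\,dy,\qquad
\kappa_n=\left(\frac{2\,\Gamma(\frac{n+1}2)}{\Gamma(\frac n2+1)}\right)^{1/2}.
$$
The function $K_r$ is the discrete Hermite kernel of \cite{BO1,BO2}.

\begin{proposition}\label{pr:rec}
For $n\ge0$ we have $s_n-s_{n+2}=\kappa_n\varphi_n$. For $1\le m\le n$,
\begin{equation}\label{eq:rec}
A_{mn}(r)-A_{m,n+2}(r)=\kappa_n\,s_m(r)\varphi_n(r)+\frac{4\kappa_n}{\kappa_{m-1}}\,K_r(m-1,n).
\end{equation}
\end{proposition}

\begin{proof}
The duplication formula turns \eqref{eq:s} into $s_{n+1}'=2\varphi_n/\kappa_n$. We also have
$$
\kappa_n\kappa_{n+1}=\sqrt{\frac8{n+1}},\qquad
\varphi_n'=\sqrt{\frac n2}\,\varphi_{n-1}-\sqrt{\frac{n+1}2}\,\varphi_{n+1}.
$$
Together these give $s_n'-s_{n+2}'=\kappa_n\varphi_n'$. Integrating from $+\infty$ proves the first claim. By \eqref{eq:A}, the left-hand side of \eqref{eq:rec} now equals
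$$
-\kappa_n\int_r^\infty(s_m\varphi_n'-s_m'\varphi_n)\,dy
=\kappa_ns_m(r)\varphi_n(r)+2\kappa_n\int_r^\infty s_m'\varphi_n\,dy .
$$
Substituting $s_m'=2\varphi_{m-1}/\kappa_{m-1}$ completes the proof.
\end{proof}

\begin{remark}
At $r=0$, the symmetry $X\mapsto-X$ gives $A_{mn}=0$ for odd $n-m$. Proposition \ref{pr:rec} supplies the other values, for example
$$
A_{02}=1-\sqrt2,\qquad A_{13}=1-\frac4\pi,\qquad A_{04}=-A_{24}=1-\frac1{\sqrt2}.
$$
Thus the signs of the three leading minors of $X_3$ have the following probabilities (the patterns that start with a minus follow by symmetry):
$$
\begin{array}{c|c|c|c}
(+,+,+)&(+,+,-)&(+,-,+)&(+,-,-)\\ \hline
\rule{0pt}{16pt}\frac14-\frac{\sqrt2}{2\pi}&\frac{1-\sqrt2}4+\frac{\sqrt2}{2\pi}&
\frac14-\frac{2-\sqrt2}{2\pi}&\frac{\sqrt2-1}4+\frac{2-\sqrt2}{2\pi}
\end{array}
$$
For $X_4$, the pattern $(+,+,+,+)$ has probability $\frac14-\frac{\sqrt2}{16}-\frac1{2\pi}$. The two all-plus values are probabilities of positive definiteness, and they agree with those obtained from the eigenvalue density in \cite{BCFJK}.
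\end{remark}

\section{Convergence to the lattice log-gas}

\subsection{The bulk limit}
For $0<\theta<\pi$ and $d\in\Z_{\ge0}$, put
$$
\mathcal A_\theta(d)=1-\frac2\pi\int_0^\theta\frac{\sin(d\,u)}{\sin u}\,du .
$$

\begin{theorem}\label{th:bulk}
Let $N\to\infty$, and let $r=r_N$ satisfy $r_N/\sqrt{2N}\to\cos\theta$ with $0<\theta<\pi$. For any integers $j_1\le\dots\le j_{2p}$,
\begin{equation}\label{eq:bulk}
\E\,\sigma_{N+j_1}\cdots\sigma_{N+j_{2p}}\longrightarrow
\Pf\big[\mathcal A_\theta(j_b-j_a)\big]_{1\le a<b\le2p}.
\end{equation}
Consequently, $\{j:\varepsilon_{N+j}=-1\}$ converges in distribution to a stationary Pfaffian point process on $\Z$ of density $\theta/\pi$.
\end{theorem}

\begin{proof}
\emph{Step} 1. We find the limit of $K_r$ by the method of \cite{BO1} and \cite[Section 4]{BO2}. In the basis $\{\varphi_n\}$, multiplication by $y$ is the Jacobi matrix with zero diagonal and off-diagonal entries $\sqrt{(n+1)/2}$. Finitely supported vectors form a core for it, and $K_r$ is its spectral projection for $(r,\infty)$.

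Shift the indices by $-N$ and extend this operator by zero to $\ell^2(\Z)$. Then subtract $r_N$ and divide by $\sqrt{2N}$. On finitely supported vectors, the resulting operators converge to the convolution operator with symbol $\cos u-\cos\theta$, which has no eigenvalues. Convergence on a common core implies strong resolvent convergence. This in turn implies strong convergence of the spectral projections for $(0,\infty)$, since $0$ is not an eigenvalue of the limit; see \cite[Theorems VIII.24 and VIII.25]{RS} and \cite[Section 4]{BO2}. Hence
$$
K_{r_N}(N+i,N+j)\longrightarrow\frac{\sin\theta(j-i)}{\pi(j-i)},\qquad i\ne j .
$$

\smallskip
\emph{Step} 2. Consider any subsequence along which $\E\,\sigma_{N+i}\sigma_{N+j}$ has a limit $C(i,j)$ for all $i,j\in\Z$. We have $|s_m|\le1$, $|\varphi_n|\le1$, and $\kappa_n\sim(8/n)^{1/4}$. So for $d\ge0$, the recurrence \eqref{eq:rec} yields
$$
C(i,i+d)-C(i,i+d+2)=\frac{4\sin\theta(d+1)}{\pi(d+1)}=\mathcal A_\theta(d)-\mathcal A_\theta(d+2).
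$$
Since $C(i,i)=1=\mathcal A_\theta(0)$, we get $C(i,i+d)=\mathcal A_\theta(d)$ for even $d$. For odd $d$ we get $C(i,i+d)=\mathcal A_\theta(d)+\delta_i$, with $\delta_i$ independent of $d$.

\smallskip
\emph{Step} 3. The kernel $C$ is positive semidefinite. By the Cauchy--Schwarz inequality,
$$
\Big(\frac1M\sum_{a=1}^MC(i,i+2a-1)\Big)^2\le\frac1{M^2}\sum_{a,b=1}^M\mathcal A_\theta(2|a-b|).
$$
The Dirichlet integral shows that $\mathcal A_\theta(d)\to0$ as $d\to\infty$. Letting $M\to\infty$, we conclude that $\delta_i=0$.

Thus all subsequential limits coincide, and \eqref{eq:bulk} holds for $p=1$. Theorem \ref{th:GOE} extends it to all $p$. Every product of the $\varepsilon$'s is a product of an even number of $\sigma$'s, so the point processes converge. The limit is Pfaffian by the computation in Corollary \ref{cor:pf}, and its density is $(1-\mathcal A_\theta(1))/2=\theta/\pi$.
\end{proof}

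\subsection{Identification of the limit}
Gaudin's gas \cite{G} with $\beta=1$ consists of $k$ particles on the cycle $\Z/L\Z$. The probability of a configuration $1\le t_1<\dots<t_k\le L$ is proportional to
$$
\prod_{i<j}\sin\frac{\pi(t_j-t_i)}L .
$$

\begin{proposition}\label{pr:gas}
Let $L\to\infty$ and $k/L\to\theta/\pi$, with $k$ even. Then this gas converges locally to the point process of Theorem \ref{th:bulk}.
\end{proposition}

\begin{proof}
Let $u$ range over the $L$ solutions of $e^{\ii uL}=-1$ modulo $2\pi$, and let
$$
\mathcal U=\{\pm\pi/L,\ \pm3\pi/L,\ \dots,\ \pm(k-1)\pi/L\}.
$$
Put $f_u=\sum_{n=0}^{L-1}e^{\ii un}e_{n+1}$. By Vandermonde's formula, the weights of the gas are proportional to the coefficients of $\omega=\bigwedge_{u\in\mathcal U}f_u$. So the variables $\sigma_n(\bt)$ obey the Wick rule, by Lemma \ref{lm:wick}. Because the gas is rotation invariant, it suffices to prove that $\langle\gamma_0\gamma_d\rangle\to\mathcal A_\theta(d)$ for each $d\ge1$.

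In the notation of Section \ref{sec:alg}, let
$$
G(n)=\langle\gamma_n\gamma_0\rangle,\qquad \widehat G(u)=\sum_{n=0}^{L-1}e^{\ii un}G(n).
$$
Consider $v_u=\frac12\sum_{n=0}^{L-1}e^{\ii un}(\gamma_n\pm\gamma_n')$, with the upper sign if $u\in\mathcal U$ and the lower sign otherwise. In the first case it is multiplication by $f_u$. In the second it is contraction with a covector that vanishes on all $f_{u'}$, $u'\in\mathcal U$. In both cases $v_u\omega=0$, and hence $\langle v_u\gamma_0\rangle=\{v_u,\gamma_0\}=1$. By \eqref{eq:left} and $G(L)=-G(0)$, this means that
$$
\widehat G(u)=\frac2{1\pm e^{-\ii u}}=\frac2{1-e^{-\ii u}}+\frac{2\ii}{\sin u}\,\mathbf 1_{u\in\mathcal U}.
$$
The first term on the right is the transform of the sequence $(1,-1,\dots,-1)$. Fourier inversion gives, for $1\le d<L$,
$$
\langle\gamma_0\gamma_d\rangle=-G(d)=1-\frac2L\sum_{u\in\mathcal U}\frac{\sin(d\,u)}{\sin u}.
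$$
These Riemann sums converge to $\mathcal A_\theta(d)$.
\end{proof}

\begin{remark}
By interlacing, $\varepsilon_n=-1$ exactly when the lowest point above $r$ in the union of the spectra of $X_{n-1}$ and $X_n$ belongs to $X_n$. The signs can therefore be read off from the eigenvalues near $r$. In this sense Theorem \ref{th:bulk} describes a section, at a fixed spectral position, of the $\beta=1$ bead process studied in \cite{NV,Hu}.
\end{remark}

\end{document}
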